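\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\lca}{lca}

\begin{document}

\title{Display Sets of Arbitrary and Reticulation-Visible Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The display set of a phylogenetic network consists of the phylogenetic trees that it embeds. D\"ocker, Linz, and Semple gave a polynomial-time test for whether a normal network and a tree-child network have the same display set. Let $\cM$ be an arbitrary binary network and let $\cN$ be a binary reticulation-visible network, with $m$ vertices in total. We decide whether every tree displayed by $\cM$ is displayed by $\cN$ in time $m^{O(k+1)}$, where $k$ counts the tree components of $\cN$ that contain no leaf and contain exactly one parent of some reticulation. Equality of display sets is therefore decidable in polynomial time for reticulation-visible networks with bounded $k$. The case $k=0$ already includes all tree-child networks and all galled networks. Without a bound on $k$, the containment problem is co-NP-complete.
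\end{abstract}

\maketitle

\section{Introduction}

A phylogenetic network describes the history of species that have undergone reticulate events, and the trees embedded in it describe the possible histories of their genes. It is thus natural to compare two networks by comparing their embedded trees. Deciding if one given tree is embedded in a network is NP-complete~\cite{kan08}, but takes polynomial time for tree-child networks~\cite{ier10} and, more generally, for reticulation-visible networks~\cite{bor16,gun17,wel17}.

Comparing all embedded trees at once is harder. Gunawan, DasGupta, and Zhang~\cite{gun17} asked how to test whether two reticulation-visible networks embed the same trees. D\"ocker, Linz, and Semple showed that, for general networks, testing equality and testing containment are both $\Pi_2^P$-complete~\cite{doe19}. They also gave a quadratic-time equality test for a normal network and a tree-child network, and asked about two tree-child networks~\cite{doe21}. In this paper, we give an algorithm for containment in which the first network is unrestricted and the second ranges well beyond the tree-child networks. We begin with the definitions needed to state it.

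Let $X$ be a finite set with $|X|\ge 2$. A {\em phylogenetic network on $X$} is a rooted acyclic digraph without parallel arcs whose root has out-degree two and whose other vertices are of three kinds: {\em leaves}, with in-degree one and out-degree zero; {\em tree vertices}, with in-degree one and out-degree two; and {\em reticulations}, with in-degree two and out-degree one. The set of leaves is $X$. All our networks are thus binary. An arc into a reticulation is a {\em reticulation arc}, and a network without reticulations is a {\em phylogenetic $X$-tree}.

A {\em switching} $\sigma$ of a network $\cN$ is a spanning tree obtained by keeping exactly one arc into each reticulation. Deleting the vertices of $\sigma$ that lead to no element of $X$ and suppressing those of out-degree one gives a phylogenetic $X$-tree $\cT_\sigma$, which is {\em displayed} by $\cN$. The {\em display set} $T(\cN)$ is the set of these trees. We consider the following two problems.

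\medskip
\noindent {\sc Display-Set-Containment} \\
{\bf Input.} Phylogenetic networks $\cM$ and $\cN$ on $X$. \\
{\bf Output.} Is $T(\cM)\subseteq T(\cN)$?

\medskip
\noindent {\sc Display-Set-Equivalence} \\
{\bf Input.} Phylogenetic networks $\cM$ and $\cN$ on $X$. \\
{\bf Output.} Is $T(\cM)=T(\cN)$?
\medskip

A vertex is {\em visible} if it lies on every path from the root to some fixed leaf, and a network is {\em reticulation-visible} if all its reticulations are visible. A network is {\em tree-child} if every non-leaf vertex has a child that is not a reticulation. It is {\em normal} if, in addition, the ends of each arc are joined by no other directed path.

Deleting all reticulation arcs of $\cN$ leaves a forest, whose trees are the {\em tree components} of $\cN$. We call a tree component a {\em knot} if it contains no element of $X$. A knot is {\em open} if some reticulation has exactly one parent in it. Let $k(\cN)$ be the number of open knots of $\cN$. Our main result is the following.

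\begin{theorem}\label{main}
Let $\cM$ be an arbitrary phylogenetic network on $X$, and let $\cN$ be a reticulation-visible network on $X$. Let $m$ be their total number of vertices, and let $k=k(\cN)$. Then whether $T(\cM)\subseteq T(\cN)$ can be decided in time $m^{O(k+1)}$. If the containment fails, a tree in $T(\cM)-T(\cN)$ can be found in the same time.
\end{theorem}

A reticulation-visible network has at most $8|X|-7$ vertices~\cite{bor16}, so two applications of Theorem~\ref{main} give the next corollary.

\begin{corollary}\label{equiv}
For reticulation-visible networks $\cM$ and $\cN$ on $X$ with at most $k$ open knots each, {\sc Display-Set-Equivalence} can be solved in time $|X|^{O(k+1)}$.
\end{corollary}

We make some remarks on these statements. A tree-child network has no knots, so Corollary~\ref{equiv} covers the inputs of~\cite{doe21} and the case left open there. The value $k=0$ also covers every network in which each tree component contains a leaf. Furthermore, it covers the {\em galled networks}, which are the reticulation-visible networks in which the two parents of each reticulation lie in a common tree component~\cite{gun17}. These may have many knots, but none is open.

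No hypothesis on $\cM$ is needed in Theorem~\ref{main}, even though testing whether $\cM$ displays one given tree is NP-complete. By comparison, testing whether two display sets intersect is NP-complete already for normal networks~\cite{doe19}. The hypothesis on $\cN$, however, cannot be reduced to reticulation-visibility alone.

\begin{proposition}\label{hard}
{\sc Display-Set-Containment} is co-NP-complete when $\cM$ is normal and $\cN$ is reticulation-visible.
\end{proposition}

Our polynomial has large degree, and so we do not improve the quadratic bound of~\cite{doe21} on the inputs treated there. We also do not determine the complexity of {\sc Display-Set-Equivalence} for a tree-child network and an arbitrary network, where Theorem~\ref{main} decides only one of the two containments.

Several ingredients of the proof come from earlier work. The decomposition into tree components, and their greedy treatment from the bottom up, are due to Gunawan et al.~\cite{gun17}. The recursion for multi-labelled trees in Lemma~\ref{multi} is of the kind used there and by Weller~\cite{wel17}. Splitting a network into one path for each leaf follows Zhang et al.~\cite{zha23}. Our search of $\cM$ adapts the pebble game of Fortune, Hopcroft, and Wyllie~\cite{for80}. That game handles a bounded number of leaves, and our main task is to make a bounded number of pebbles suffice for obstructions of unbounded size.

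Section~\ref{prelim} contains preliminaries and ends with an outline of the proof. Section~\ref{structure} describes why a tree can fail to be displayed by $\cN$, and Section~\ref{local} shows how this description sits inside $\cM$. The algorithm is given in Section~\ref{alg}, and Proposition~\ref{hard} is proved in Section~\ref{hardness}.

\section{Preliminaries}\label{prelim}

All paths are directed. In a rooted tree, {\em below} and {\em above} allow equality, and $\lca$ denotes the lowest common ancestor. We regard a single leaf as a phylogenetic tree, and write $(S_1,S_2)$ for the tree obtained by joining $S_1$ and $S_2$ to a new root. The restriction of $\cT$ to a set $Y$ of leaves is $\cT|Y$, and $xy|z$ means that $z$ is not below $\lca(x,y)$. Two distinct trees on the same leaf set differ on some three leaves. A switching $\sigma$ {\em agrees with $\cT$ on $Y$} if $\cT_\sigma|Y=\cT|Y$.

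\medskip
\noindent{\bf Multi-labelled trees.} A {\em multi-labelled tree} $G$ is a rooted tree with out-degrees at most two whose leaves are labelled, each label having at most two {\em copies}. A label with two copies is {\em doubled}. An {\em embedding} of a phylogenetic tree $S$ in $G$ is a choice of one copy of each leaf of $S$ such that these copies span a subdivision of $S$. Its {\em root} is their lowest common ancestor. If an embedding exists, $G$ {\em displays} $S$. Let $\mu(S)$ be the set of lowest vertices of $G$ whose subtrees display $S$.

\begin{lemma}\label{multi}
Let $R$ be a tree with more than $12$ leaves such that $G$ displays every proper restriction of $R$, but not $R$. Then $R=(R_r,R^+)$, where $R_i=(R_{i-1},d_i)$ for leaves $d_1,\dots,d_r$, the tree $R_0$ has at most $8$ leaves, and $R^+$ has at most $4$ leaves. Moreover, $G$ has vertices $p_0,\dots,p_r$, each strictly below the next, such that
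\begin{enumerate}[{\rm (i)}]
\item $\mu(R_i)=\{p_i\}$;
\item $d_i$ has a {\em lower} copy below $p_{i-1}$, and an {\em upper} copy whose lowest common ancestor with $p_{i-1}$ is $p_i$; and
\item if $l\ge i+2$, then no copy of $d_l$ is below $p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $\mu(S)$ are pairwise incomparable, and each is above a copy of every leaf of $S$. Thus $|\mu(S)|\le 2$. Also, $\mu((S_1,S_2))$ consists of the lowest vertices of the form $\lca(q_1,q_2)$, where $q_1\in\mu(S_1)$ and $q_2\in\mu(S_2)$ are incomparable. Hence, by the minimality of $R$, no pendant subtree of $R$ has a proper restriction with the same value of $\mu$.

Let $S$ be a proper pendant subtree of $R$, and call $S$ {\em rigid} if $|\mu(S)|=1$. Suppose that $\mu(S)=\{q,q'\}$. Then every leaf of $S$ has one copy below $q$ and one below $q'$. Two leaves on opposite sides of the root of $S$ therefore give a restriction with the same value of $\mu$. So a non-rigid $S$ has at most two leaves. Consequently, each rigid $S$ has a rigid pendant subtree $S^\circ$ with at most four leaves, namely a minimal one. The vertex in $\mu(S^\circ)$ is below that in $\mu(S)$.

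Now let $S=(S_1,S_2)$ have more than $8$ leaves. We may assume that $\mu(S_1)=\{p\}$. If $S_2$ is rigid, then $\mu((S_1^\circ,S_2^\circ))=\mu(S)$, a contradiction. So $\mu(S_2)=\{q,q'\}$, where $q'$, say, is incomparable with $p$. If $q$ is incomparable with $p$ or above $p$, then $\mu((S_1^\circ,S_2))=\mu(S)$, again a contradiction. Thus $q$ is below $p$, and $\mu(S)=\{\lca(p,q')\}$. This remains true when $S_2$ is replaced by any one of its leaves. Hence $S_2$ is a single leaf, with one copy below $p$ and one below $q'$.

Next write $R=(S_1,S_2)$. If $S_1$ and $S_2$ are both rigid, then their vertices are comparable, with that of $S_2$ below that of $S_1$, say. In this case $(S_1,S_2^\circ)$ is not displayed, so $S_2=S_2^\circ$. In every case, therefore, one side $R^+$ of $R$ has at most four leaves. Applying the previous paragraph repeatedly to the other side gives the stated form of $R$, together with (i) and (ii). Lastly, if $l\ge i+2$ and a copy of $d_l$ is below $p_i$, then $(R_i,d_l)$ is a proper restriction of $R_l$ with the same value of $\mu$. This proves (iii).
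\end{proof}

\noindent{\bf Blocks and stages.} From now until the end of Section~\ref{alg}, $\cN$ is reticulation-visible and $k=k(\cN)$. The next lemma is part of the decomposition theorem of~\cite{gun17}.

\begin{lemma}\label{pivot}
Every knot of $\cN$ contains both parents of some reticulation.
\end{lemma}

\begin{proof}
The root $v$ of the knot is a reticulation or the root of $\cN$, so it lies on every path from the root of $\cN$ to some leaf $x$. Among the reticulations other than $v$ that lie on paths from $v$ to $x$, choose $w$ to be reachable from no other. Both parents of $w$ are reachable from $v$, as otherwise some path from the root to $x$ avoids $v$. By the choice of $w$, they lie in the knot.
\end{proof}

For each knot, fix one such reticulation and call it the {\em pivot} of the knot.

A {\em tree-path} is a path that ends at a leaf and has no reticulation arcs. For every non-leaf vertex that starts a tree-path, mark the first arc of one such path. The head of a marked arc has in-degree one and starts a tree-path. So the marked arcs form vertex-disjoint paths $P_x$, one ending at each $x\in X$, where $P_x$ may consist of $x$ alone. Let $v$ be a vertex of $P_x$ with out-degree two. The {\em branch} at $v$ consists of $v$ and those vertices of its tree component that lie on none of these paths and whose nearest ancestor on one of them is $v$.

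The {\em block} of $x$ consists of $P_x$ and its branches, the knot (if any) whose pivot is the first vertex of $P_x$, the knot (if any) whose pivot is the root of that knot, and so on. The blocks partition the vertices of $\cN$. Each block has a top vertex from which all its vertices are reachable, and arcs enter the block only at this vertex. We call these arcs the {\em slots} of $x$. One leaf, whose block contains the root, has no slot. Every other leaf has one or two slots, and each switching uses exactly one of them.

The branches and knots are the {\em stages} of $\cN$. The {\em host} of a stage is the leaf whose block contains it. Order the blocks by a reverse topological ordering of their top vertices, and order the stages in the block of $x$ from $x$ upwards. Number all stages $1,2,\dots$ in the resulting order. The {\em time} of a slot is the number of the stage containing its tail. Let $a(x)$ and $b(x)$ be the least and greatest times of a slot of $x$, with $a(x)=b(x)=\infty$ if $x$ has no slot. Note that
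\begin{equation}\label{host}
a(x)>t \quad\text{whenever $x$ is the host of stage $t$.}
\end{equation}

Let stage $t$ have host $x$. Each arc leaving this stage is either a slot or leads down the block towards $x$. Give each such arc its own new head, labelled by the leaf whose slot it is or by $x$, respectively. The stage and these arcs form a multi-labelled tree $G_t$. If the stage is a knot, then $x$ is doubled in $G_t$. If it is a branch, then $G_t$ has the form $(x,W_t)$, and $x$ does not occur in $W_t$. The two copies of any doubled label correspond to the two arcs into a reticulation.

\begin{lemma}\label{times}
Let $\sigma$ be a switching of $\cN$, and let stage $t$ have host $x$. The following hold in $\sigma$.
\begin{enumerate}[{\rm (i)}]
\item Every leaf $y\ne x$ below a vertex of stage $t$ uses a slot of time at most $t$.
\item If every leaf in $Y-\{x\}$ uses a slot of time $t$, then the copies selected by $\sigma$ form an embedding of $\cT_\sigma|Y$ in $G_t$. Any two leaves in $Y$ have the same lowest common ancestor in $\sigma$ as in this embedding.
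\item Suppose that $u$ uses a slot of time $t$, and that $y\ne x$ is a leaf below $\lca(x,u)$. Then $y$ uses a slot of time at most $t$. If stage $t$ is a branch, then $xy|u$ implies that this time is less than $t$, while $yu|x$ implies that the slot has time $t$ or has its tail in an earlier block.
\end{enumerate}
\end{lemma}

\begin{proof}
A path from stage $t$ to $y\ne x$ enters the block of $y$ through a slot. The tail of this slot lies in stage $t$, in a lower stage of the block of $x$, or in an earlier block. This gives (i). In $\sigma$, the arc corresponding to the selected copy of a label lies on the path from the root to that leaf, which gives (ii). Part (iii) follows from (i) and (ii). For a branch, observe that $\lca(x,u)$ is its root, that one child of this root leads down the block of $x$, and that the other leads only to the branch itself and to earlier blocks.
\end{proof}

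\noindent{\bf Threads and refutations.} Let $\cT$ be a phylogenetic $X$-tree. A {\em thread} for $\cT$ is a sequence
$$e_0,\ Y_1,\ e_1,\ \dots,\ Y_r,\ e_r,$$
where the $e_j$ are reticulation arcs of $\cN$ and the $Y_j$ are $3$-element subsets of $X$, called {\em triples}, with the following two properties. First, every switching of $\cN$ that uses $e_{j-1}$ and agrees with $\cT$ on $Y_j$ also uses $e_j$. Second, $\lca(Y_{j-1})$ is below $\lca(Y_j)$ in $\cT$ for $j\ge2$. A switching {\em respects} the thread if it avoids $e_0$ or uses $e_r$.

A {\em refutation} of $\cT$ is a set $B\subseteq X$ together with a family of threads, such that no switching of $\cN$ agrees with $\cT$ on $B$ and respects all the threads. A switching $\sigma$ with $\cT_\sigma=\cT$ would do both, so a refutation certifies that $\cT\notin T(\cN)$.

The proof of Theorem~\ref{main} now runs as follows. Every tree not displayed by $\cN$ has a refutation in which the size of $B$ and the number of threads are $O(k+1)$, although the threads may be long (Proposition~\ref{refute}). Unless the containment already fails on four leaves, the triples of these threads can be visited from the bottom of $\cM$ upwards while only $O(k+1)$ leaves are remembered (Proposition~\ref{narrow}). The algorithm searches simultaneously for a switching of $\cM$ and for such a visit.

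\section{Structural Properties}\label{structure}

Throughout this section, $\cT$ is a phylogenetic $X$-tree not displayed by $\cN$.

We try to embed $\cT$ greedily, keeping a set $A$ of {\em surviving} leaves. Initially $A=X$. At stage $t$, with host $x$, we have $x\in A$ by~\eqref{host}. Take the highest ancestor $v$ of $x$ in $\cT|A$ whose pendant subtree is displayed by $G_t$, where possibly $v=x$. Select the arcs of an embedding of this subtree, and remove its leaves other than $x$ from $A$.

At all times, $\cT$ is obtained from $\cT|A$ by replacing each $y\in A$ with a pendant subtree of $\cT$ that the selected arcs embed below the part of the block of $y$ treated so far. Indeed, this property is preserved at stage $t$, because the blocks of all labels of $G_t$ other than $x$ have been treated completely. If every leaf with a slot were eventually removed, the selected arcs would therefore give a switching displaying $\cT$. So there is a first stage $t^*$ such that some leaf $u^*$ with $b(u^*)=t^*$ survives stage $t^*$. We stop there. Note that every leaf $y$ surviving a stage $t<t^*$ has $b(y)>t$.

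Call a leaf $u$ {\em delayed} if $a(u)<t^*$ and $u$ survives stage $a(u)$. Such a leaf has an {\em early} slot, of time $a(u)$, and a {\em late} slot, of time $b(u)>a(u)$. Let $h(u)$ be the host of stage $a(u)$, and let $n(u)$ be the vertex $\lca(h(u),u)$ of $\cT$. We say that $u$ is a {\em source} if there is a set $Y$ of at most five leaves such that every switching that agrees with $\cT$ on $Y$ uses the late slot of $u$. By Lemma~\ref{times}(iii),
\begin{equation}\label{source}
\text{$u$ is a source if some leaf $z\ne h(u)$ below $n(u)$ has $a(z)>a(u)$,}
\end{equation}
and then we may take $Y=\{h(u),u,z\}$.

For delayed leaves $y$ and $u$, write $y\to u$ if all of the following hold:
\begin{enumerate}[(i)]
\item stage $a(u)$ is a branch, and $a(y)<a(u)$;
\item $n(y)$ is strictly below $n(u)$; and
\item either $b(y)>a(u)$, or $b(y)=a(u)$ and $\cT$ has $h(u)y|u$.
\end{enumerate}
The leaves $h(u)$, $y$, and $u$ are then distinct by~\eqref{host}, and their lowest common ancestor is $n(u)$. By Lemma~\ref{times}(iii), a switching that agrees with $\cT$ on these three leaves and uses the late slot of $y$ also uses the late slot of $u$.

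A {\em chain for $u$} is a sequence $u_1\to u_2\to\dots\to u_r=u$ of delayed leaves, with $r\ge1$, such that $u_1$ is a source or stage $a(u_1)$ is an open knot.

\begin{lemma}\label{chains}
Every delayed leaf has a chain. In a shortest chain $u_1,\dots,u_r$ for it, none of $u_2,\dots,u_r$ is a source, and $b(u_i)<a(u_l)$ whenever $l\ge i+3$.
\end{lemma}

\begin{proof}
Let $u$ be delayed, let $t=a(u)$, and let $x=h(u)$. We use induction on $t$. If stage $t$ is a knot, then it contains the tail of exactly one of the two slots of $u$, and so it is open. Thus we may assume that stage $t$ is a branch and that $u$ is not a source. We claim that there is a delayed leaf $y$ with $a(y)<t$ such that, in $\cT$, either
\begin{enumerate}[(a)]
\item $xy|u$ and $b(y)\ge t$, or
\item $yu|x$, $b(y)>t$, and $h(y)\ne x$.
\end{enumerate}

Let $S$ be the pendant subtree of $\cT|A$ that is the sibling of $x$ at the start of stage $t$. First suppose that $u$ is not in $S$, and let $y$ be any leaf of $S$. Then $xy|u$. If $a(y)\ge t$, then $u$ is a source by Lemma~\ref{times}(iii). So $a(y)<t$. As $y$ has survived until stage $t$, it is delayed and satisfies (a).

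Now suppose that $u$ is in $S$. Since $u$ survives stage $t$, the tree $W_t$ does not display $S$, and all leaves of $S$ survive this stage. So each of them has a slot of time greater than $t$, and occurs at most once in $W_t$. It follows that $W_t$ fails to display $S|Y$ for some set $Y$ of at most three leaves. Assume that no leaf of $S$ has a slot with its tail in an earlier block. Let $\sigma$ agree with $\cT$ on $Y\cup\{x,u\}$ and use the early slot of $u$. By Lemma~\ref{times}(iii), all leaves in $Y$ use slots of time $t$, and so $W_t$ displays $S|Y$. Thus no such $\sigma$ exists, and $u$ is a source, a contradiction. Hence some leaf $y$ of $S$ has a slot with its tail in an earlier block, and this leaf satisfies (b). This proves the claim.

In both cases $y$ is below $n(u)$, so $n(y)$ and $n(u)$ are comparable. Suppose that $n(u)$ is below $n(y)$. Then $h(y)\ne x$, in case (a) as well as in case (b). Also, $x$ is below $n(y)$, and $a(x)>t>a(y)$. By~\eqref{source}, a switching that agrees with $\cT$ on $\{h(y),x,y,u\}$ uses the late slot of $y$. By (a) or (b) and Lemma~\ref{times}(iii), it then uses the late slot of $u$, so $u$ is a source. This contradiction shows that $n(y)$ is strictly below $n(u)$. Therefore $y\to u$, and a chain for $y$ extends to a chain for $u$.

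A shortest chain clearly has no source after its first term. If $b(u_i)>a(u_{i+2})$, then $u_i\to u_{i+2}$, and the chain can be shortened. So $b(u_i)\le a(u_{i+2})<a(u_l)$ for all $l\ge i+3$.
\end{proof}

Open knots, and the stage $t^*$, are handled by Lemma~\ref{multi}. Call a stage $t$ {\em special} if $t=t^*$, or if $t<t^*$ and it is an open knot survived by some leaf other than its host. There are at most $k+1$ special stages.

Let $t$ be special, with host $x$, and let $A$ and $v$ be as at the start of stage $t$. The subtree of $\cT|A$ at the parent of $v$ is not displayed by $G_t$. Let $R$ be a minimal restriction of this subtree that is not displayed by $G_t$. If $R$ has at most $12$ leaves, or if $r\le3$ in Lemma~\ref{multi}, let $B_t$ be the leaf set of $R$. Otherwise, let $B_t$ consist of the leaves of $R_0$ and $R^+$ together with $d_1$, $d_2$, $d_{r-1}$, and $d_r$. In this case, let $f_i$ be the arc of $\cN$ corresponding to the upper copy of $d_i$, and define the {\em stage thread} of $t$ to be
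$$f_2,\ \{d_1,d_2,d_3\},\ f_3,\ \dots,\ \{d_1,d_{r-2},d_{r-1}\},\ f_{r-1}.$$
To see that this is a thread, let $i\ge3$. Both copies of $d_1$ are below $p_{i-2}$. So, in a switching that uses $f_{i-1}$, we have $\lca(d_1,d_{i-1})=p_{i-1}$ by Lemma~\ref{times}(ii). The lower copy of $d_i$ is below this vertex, and so $d_1d_{i-1}|d_i$ forces the use of $f_i$.

In all cases $|B_t|\le16$. At most $12$ leaves $y\in B_t$ have $a(y)<t$, and each of these is delayed with $b(y)\ge t$.

\begin{lemma}\label{special}
Let $t$ be a special stage with host $x$, and let $u\ne x$ survive stage $t$. Let $\sigma$ be a switching that agrees with $\cT$ on $B_t\cup\{x,u\}$ and respects the stage thread of $t$, if there is one. If no leaf in $B_t$ uses a slot of time less than $t$, then $u$ does not use a slot of time $t$.
\end{lemma}

\begin{proof}
Suppose that it does. As $u$ is not below $v$, all leaves of $R$ are below $\lca(x,u)$ in $\cT$. By Lemma~\ref{times}(iii), every leaf in $B_t-\{x\}$ uses a slot of time $t$. So $\sigma$ gives an embedding of $R|B_t$ in $G_t$. If $B_t$ is the leaf set of $R$, this is a contradiction.

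Otherwise, $R_0$ is embedded with its root above $p_0$, so $d_1$ uses its upper copy. Then $R_1$ is embedded with its root above $p_1$, so $\sigma$ uses $f_2$. Since $\sigma$ respects the thread, it uses $f_{r-1}$. As it agrees with $\cT$ on $\{d_1,d_{r-1},d_r\}$, it uses $f_r$, and so $\lca(d_1,d_r)=p_r$. Thus $R^+$ is embedded with its root incomparable with $p_r$. But the subtree of $G_t$ at $p_r$ displays $R_r$. Hence $G_t$ displays $R$, a contradiction.
\end{proof}

We now assemble a refutation. Let $U$ consist of the leaves $y\in B_t$ with $a(y)<t$, over all special stages $t$, together with $u^*$ if $a(u^*)<t^*$. Then $|U|\le13(k+1)$, and all leaves in $U$ are delayed. For each of them, fix a shortest chain $u_1,\dots,u_r$, and put $Y_j=\{h(u_j),u_{j-1},u_j\}$ for $2\le j\le r$. If $r\ge3$, the late slots of $u_1,\dots,u_{r-1}$ and the triples $Y_2,\dots,Y_{r-1}$ form a thread, which we call a {\em chain thread}.

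Let $B$ contain $u^*$ and, for each special stage $t$, its host and the set $B_t$. For each of the fixed chains, let $B$ also contain $u_1$, the triple $Y_r$ if $r\ge2$, and a set of at most five leaves showing that $u_1$ is a source, if it is one.

\begin{proposition}\label{refute}
The set $B$, the stage threads, and the chain threads form a refutation of $\cT$. It has $|B|\le135(k+1)$ and at most $14(k+1)$ threads.
\end{proposition}

\begin{proof}
The bounds follow from the construction. Suppose that $\sigma$ agrees with $\cT$ on $B$ and respects all the threads. We show, by induction on $a(u)$, that every $u\in U$ uses its late slot in $\sigma$.

Let $u_1,\dots,u_r$ be the chain fixed for $u$. If $u_1$ is a source, then it uses its late slot. Otherwise $t=a(u_1)$ is special, and $t\le a(u)$. By induction, no leaf in $B_t$ uses a slot of time less than $t$. So Lemma~\ref{special} again shows that $u_1$ uses its late slot. The chain thread, if there is one, and the triple $Y_r$ now show that $u$ does too.

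It follows that $u^*$ uses a slot of time $t^*$, and that no leaf in $B_{t^*}$ uses a slot of smaller time. This contradicts Lemma~\ref{special}.
\end{proof}

\section{Locality Lemmas}\label{local}

We now bring in the arbitrary network $\cM$. The first lemma turns reachability in $\cM$ into a statement about at most four leaves of a displayed tree.

\begin{lemma}\label{reroute}
Let $\tau$ be a switching of $\cM$, let $y$ and $u$ be distinct leaves, and let $p=\lca(y,u)$ in $\tau$. Let $z$ be either $y$ or a leaf not below $p$ in $\tau$. Suppose that a leaf $w\notin\{y,u,z\}$ is reachable in $\cM$ from a vertex that is strictly below $p$ in $\tau$. Then $\cM$ displays a tree in which $w$ is below both $\lca(y,u)$ and $\lca(z,u)$.
\end{lemma}

\begin{proof}
Let $E$ be the union of the paths in $\tau$ from the root to $y$ and $u$. Both children of $p$ lie in $E$, and there is a path in $\cM$ from one of them to $w$. Let $q$ be the last vertex of this path in $E$, and let $Q$ be its part from $q$ to $w$. As $\cM$ is acyclic, $q$ is strictly below $p$ in $E$. Change $\tau$ at the reticulations of $Q-q$ so that it uses the arcs of $Q$. The resulting switching contains $E\cup Q$, so it has $w$ below $\lca(y,u)=p$.

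Now let $z\ne y$. If the new path from the root to $z$ meets $Q-q$, then $zw|u$, and so $w$ is below $\lca(z,u)$. If not, then this path is unchanged and avoids $p$. In that case $\lca(z,u)$ is above $p$, and hence above $w$.
\end{proof}

Let $\tau$ be a switching of $\cM$. For a triple $Y$, let $v(Y)$ be its lowest common ancestor in $\tau$. A refutation of $\cT_\tau$ is {\em $\kappa$-narrow} if $|B|\le\kappa$, it has at most $\kappa$ threads, and the triples of all its threads can be listed as $Z_1,\dots,Z_q$, keeping the order within each thread, so that the following holds:
\begin{quote}
for each $i$, at most $\kappa$ leaves in $Z_i\cup\dots\cup Z_q$ are reachable in $\cM$ from at least one of $v(Z_1),\dots,v(Z_i)$.
\end{quote}

\begin{proposition}\label{narrow}
Let $\kappa=200(k+1)$. If $T(\cM)\not\subseteq T(\cN)$, then $\cM$ has a switching $\tau$ such that $\cT_\tau$ has a $\kappa$-narrow refutation.
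\end{proposition}

\begin{proof}
If some tree in $T(\cM)$ has a set $B$ of at most four leaves on which no switching of $\cN$ agrees with it, then $B$ alone is such a refutation. So we may assume the following.
\begin{quote}
($*$) For every tree in $T(\cM)$ and every set of at most four leaves, some switching of $\cN$ agrees with the tree on that set.
\end{quote}
Choose any $\tau$ such that $\cT=\cT_\tau$ is not displayed by $\cN$, and take the refutation of Proposition~\ref{refute}. Let $c\le14(k+1)$ be its number of threads.

Give the triple $Y_j$ of a chain thread the {\em deadline} $\max\{b(u_i):i\le j+1\}$, and give every triple of the stage thread of $t$ the deadline $t$. Deadlines do not decrease along a thread. We first establish two facts.

\medskip
\noindent{\bf (A)} {\em Let $Z$ be a triple with deadline $\beta$. With at most two exceptions, every leaf $w$ reachable from $v(Z)$ has $a(w)\le\beta$.}

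\medskip
\noindent{\bf (B)} {\em If $Z=\{d_1,d_{j-1},d_j\}$ belongs to a stage thread and $l\ge j+3$, then $d_l$ is not reachable from $v(Z)$.}
\medskip

First let $Z=Y_j$ belong to a chain thread. Put $u=u_{j+1}$ and $y=h(u)$, and let $z$ be the host of stage $b(u)$. By Lemma~\ref{chains}, $u$ is not a source. Since $a(z)>b(u)$, it follows from~\eqref{source} that $z$ either equals $y$ or is not below $n(u)$. Also, $v(Z)$ is strictly below $\lca(y,u)$ in $\tau$. Let $w\notin\{y,z,u\}$ be reachable from $v(Z)$. By Lemma~\ref{reroute} and ($*$), some switching of $\cN$ has $w$ below both $\lca(y,u)$ and $\lca(z,u)$. Whichever slot $u$ uses in this switching, Lemma~\ref{times}(iii) gives $a(w)\le b(u)\le\beta$. As $a(u)\le\beta$ as well, (A) holds with exceptions $y$ and $z$.

Now let $Z=\{d_1,d_{j-1},d_j\}$ belong to the stage thread of $t$, and let $x$ be the host of stage $t$. Then $v(Z)$ is strictly below $\lca(d_1,d_{j+1})$ in $\tau$. Let $w\notin\{d_1,d_{j+1}\}$ be reachable from $v(Z)$. By Lemma~\ref{reroute} and ($*$), some switching of $\cN$ has $w$ below $\lca(d_1,d_{j+1})$. The labels $d_i$ are doubled in $G_t$. So, by Lemma~\ref{times}(ii), this common ancestor is a vertex of stage $t$ below $p_{j+1}$. Lemma~\ref{times}(i) now gives $w=x$ or $a(w)\le t$, and the same holds for $d_1$ and $d_{j+1}$. This proves (A). Moreover, Lemmas~\ref{multi}(iii) and~\ref{times}(ii) show that $w\ne d_l$ for $l\ge j+3$, which proves (B).

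List the triples as $Z_1,\dots,Z_q$ by non-decreasing deadline, keeping the order within each thread. Among triples with equal deadlines, put those of a stage thread first. Fix $i$, and let $\beta$ be the deadline of $Z_i$. Within a thread, each vertex $v(Z)$ is reachable from the next. So, for each thread, we need only apply (A) to its last triple among $Z_1,\dots,Z_i$. This yields a set $F$ of at most $2c$ exceptions, outside of which every leaf $w$ reachable from $v(Z_1),\dots,v(Z_i)$ has $a(w)\le\beta$. We count, thread by thread, the reachable leaves outside $F$ that occur in $Z_i\cup\dots\cup Z_q$.

Consider a chain thread whose first triple in $Z_i,\dots,Z_q$ is $Y_j$. The deadline of $Y_j$ is at least $\beta$. For $l\ge j+4$, Lemma~\ref{chains} and~\eqref{host} therefore give $a(h(u_l))>a(u_l)>\beta$. So only $u_{j-1},\dots,u_{j+3}$ and $h(u_j),\dots,h(u_{j+3})$ can be counted, which is at most nine leaves.

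Consider the stage thread of $t$, and suppose that it has a triple in $Z_i,\dots,Z_q$. Then $t\ge\beta$. All its leaves $w$ have $a(w)\ge t$, so none is counted if $t>\beta$. If $t=\beta$, then $Z_i$ belongs to this thread, say $Z_i=\{d_1,d_{j-1},d_j\}$, and all earlier triples of other threads have deadlines less than $t$. By (A), their vertices reach no leaf of this thread outside $F$. By (B), only $d_1$ and $d_{j-1},\dots,d_{j+2}$ can be counted.

The total, including $F$, is at most $11c\le\kappa$. Hence the refutation is $\kappa$-narrow.
\end{proof}

\section{The Algorithm}\label{alg}

We first describe how to build a switching while storing little information. Add an arc into the root of the network, and process its vertices in any order in which children precede parents. A {\em token} is an arc whose head has been processed and whose tail has not. It carries a phylogenetic tree on a possibly empty set of {\em remembered} leaves.

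To {\em process} a leaf, either do nothing, or place a token carrying this leaf on the arc into it. To process any other vertex $v$, consider the tokens with tail $v$. If there are none, do nothing. Otherwise, choose an arc into $v$ and replace these tokens by one token on that arc. The new token carries the join of their non-empty trees, or the only such tree if there is just one, or the empty tree if there is none. At any time, we may {\em forget} a leaf by restricting the tree that carries it.

At most one arc into each vertex is chosen, so the chosen arcs extend to a switching $\tau$. Every tree carried at any time is a restriction of $\cT_\tau$. Conversely, given a switching and a set of leaves, we can {\em follow} the switching by starting tokens at those leaves and always choosing its arcs.

In particular, suppose that we are given a tree on at most $\kappa$ leaves and a set of prescribed reticulation arcs of $\cN$. Then we can decide in time $m^{O(\kappa)}$ whether some switching that uses these arcs restricts to this tree. Indeed, with a fixed processing order, at most $\kappa$ tokens are needed, and so there are only $m^{O(\kappa)}$ configurations to search. We call this a {\em basic query}. It is essentially the pebble game of~\cite{for80}.

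The following procedure is nondeterministic. It uses a fixed reverse topological ordering of $\cM$, and $\kappa=200(k+1)$. A run is abandoned if it ever has more than $3\kappa$ tokens or more than $2\kappa$ remembered leaves.

\medskip
\noindent{\sc FindRefutation} \\
{\bf Input:} A network $\cM$ and a reticulation-visible network $\cN$ on $X$. \\
{\bf Output:} Some run accepts if and only if $T(\cM)\not\subseteq T(\cN)$.

\begin{enumerate}[1.]
\item Choose a set $B$ of at most $\kappa$ leaves, a tree $S$ on $B$, and at most $\kappa$ pairs $(e_j,e'_j)$ of reticulation arcs of $\cN$. Abandon the run if some switching of $\cN$ restricts to $S$ on $B$ and, for every $j$, avoids $e_j$ or uses $e'_j$.

\item For each $j$, set $g_j=e_j$, and let the {\em marker} $w_j$ be undefined.

\item Perform any number of rounds of the following form.
\begin{enumerate}[(a)]
\item Choose $j$. Move $w_j$ to a vertex of $\cM$ from which its present position is reachable, or to any vertex if it is undefined.
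\item In the fixed order, process the unprocessed vertices of $\cM$ that are reachable from $w_j$.
\item Choose three leaves carried by a common token, and let $S'$ be the tree that this token induces on them. Choose a reticulation arc $g$ of $\cN$. Abandon the run if some switching of $\cN$ uses $g_j$, avoids $g$, and restricts to $S'$ on these leaves.
\item Set $g_j=g$, and forget any chosen set of leaves.
\end{enumerate}

\item Process the remaining vertices of $\cM$ in the fixed order. Accept if $g_j=e'_j$ for all $j$, and the final token carries a tree whose restriction to $B$ is $S$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that a run accepts, and extend its chosen arcs to a switching $\tau$ of $\cM$. Assume that $\cT_\sigma=\cT_\tau$ for some switching $\sigma$ of $\cN$. Then $\sigma$ restricts to $S$ on $B$. If $\sigma$ uses $e_j$, then the checks in Step~3(c) show that it uses every successive value of $g_j$, and so it uses $e'_j$. This contradicts the check in Step~1. Thus $\cT_\tau\in T(\cM)-T(\cN)$.

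Conversely, suppose that $T(\cM)\not\subseteq T(\cN)$. Take a switching $\tau$, a $\kappa$-narrow refutation, and a list $Z_1,\dots,Z_q$ as given by Proposition~\ref{narrow}. In Step~1, choose its set $B$, the tree $\cT_\tau|B$, and the first and last arcs of its threads. Follow $\tau$, starting tokens at the leaves in $B\cup Z_1\cup\dots\cup Z_q$.

In round $i$, move the marker of the thread containing $Z_i$ to $v(Z_i)$. This move is allowed by the definition of a thread. After Step~3(b), the leaves of $Z_i$ are carried by a common token. Choose them, together with the next arc of their thread. Then forget all leaves outside $B\cup Z_{i+1}\cup\dots\cup Z_q$. All checks succeed.

During round $i$, every processed vertex is reachable from one of $v(Z_1),\dots,v(Z_i)$. By narrowness, at most $|B|+\kappa\le2\kappa$ leaves are remembered. A token that carries the empty tree lies above a leaf of a triple already checked. This leaf is below the processed vertex $v(Z)$ in $\tau$, where $Z$ is the last checked triple of the same thread. Hence the token is the unique one above $v(Z)$. So there is at most one such token for each thread, and there are at most $3\kappa$ tokens in all. The same bounds hold in Step~4, where only leaves in $B$ are remembered. Thus the run accepts.

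It remains to bound the running time. Between rounds, the processed vertices are exactly those reachable from the markers. So a configuration is specified by the choices in Step~1, the arcs $g_j$, the markers, the previous position of the marker being moved, the current step and vertex, and the tokens with their trees. There are $m^{O(\kappa)}$ configurations. The check in Step~3(c) is a basic query. The check in Step~1 takes at most $4^\kappa$ basic queries, one for each admissible choice of arcs at the reticulations entered by the $e_j$ and $e'_j$. We can therefore construct the digraph of configurations and search it for an accepting run in time $m^{O(\kappa)}=m^{O(k+1)}$. Such a run supplies $\tau$, and hence a tree in $T(\cM)-T(\cN)$.
\end{proof}

\section{Unboundedly Many Open Knots}\label{hardness}

\begin{proof}[Proof of Proposition~\ref{hard}]
Whether a reticulation-visible network displays a given tree can be decided in polynomial time~\cite{bor16,gun17}, so the problem is in co-NP.

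Satisfiability is NP-complete for formulas in conjunctive normal form in which each variable occurs at most three times~\cite{tov84}. After eliminating variables that occur with only one sign and renaming, we may assume that each variable occurs negated exactly once, and unnegated once or twice. Replace every occurrence of a literal by a new unnegated variable, and call the result $\Phi_1$. For an original variable whose unnegated occurrences became $u$ and $u'$, and whose negated occurrence became $u''$, form $(\bar u\wedge\bar u')\vee\bar u''$, omitting $\bar u'$ if it does not exist. Let $\Phi_2$ be the conjunction of these formulas. Then $\Phi=\Phi_1\wedge\Phi_2$ is satisfiable if and only if the original formula is. Each variable occurs once in $\Phi_1$ and once, negated, in $\Phi_2$. Writing a lone literal $\lambda$ as $\bot\vee\lambda$, where $\bot$ is the constant false, we may build $\Phi$ from copies of $\bot$ by the operations $\Psi_1\vee\lambda$ and $\Psi_1\wedge\Psi_2$.

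Take a leaf $u$ for each variable, a leaf $f$ for each copy of $\bot$, and a leaf $z=z_\Psi$ for each subformula $\Psi$ in this construction. For a truth assignment, define $N_\Psi$ and $T_\Psi$ as follows. Here subscripts $1$ and $2$ refer to $\Psi_1$ and $\Psi_2$, and $u$ is the variable of $\lambda$.
$$\begin{array}{lll}
\Psi & N_\Psi & T_\Psi\\[2pt]
\bot & (f,z) & f\\[2pt]
\Psi_1\vee\lambda & (((N_1,z),z_1),u) & ((T_1,z_1),u)\\[2pt]
\Psi_1\wedge\Psi_2 & \big((((N_1,z_1),N_2),z),\ (N_1,(N_2,z_2))\big) & ((T_1,z_1),(T_2,z_2))
\end{array}$$
In $T_{\Psi_1\vee\lambda}$, the leaf $u$ is omitted if $\lambda$ is false. A leaf or a subnetwork that is written twice denotes a single copy whose parent is a new reticulation. Let $\cN=N_\Phi$, which does not depend on the assignment. Every path to a leaf $f$ in $N_\Psi$ passes through the root of $N_\Psi$, so $\cN$ is reticulation-visible.

Let $\cM$ be given by the expression $(T_\Phi,z_\Phi)$ with no leaf omitted, so that each variable is written twice. The two parents of each reticulation of $\cM$ are incomparable, and each has a tree vertex as its other child. Thus $\cM$ is normal. It displays exactly the trees $(T_\Phi,z_\Phi)$ arising from truth assignments. So it suffices to fix an assignment and show that $\cN$ displays $(T_\Phi,z_\Phi)$ if and only if $\Phi$ is false.

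Switch each variable leaf to the occurrence whose literal is true. By induction, $N_\Psi$ can be switched so that the tree below its root is $T_\Psi$. For a conjunction, use the left occurrence of $N_1$ and the right occurrence of $N_2$. If $\Psi$ is false, then $N_\Psi$ can also be switched to give $(T_\Psi,z_\Psi)$. This is clear for $\bot$. For a false disjunction, form $(T_1,z_1)$ inside $N_1$. For a conjunction with $\Psi_1$ false, form $(T_1,z_1)$ inside $N_1$ and use the right occurrences of both $N_1$ and $N_2$. If $\Psi_2$ is false, form $(T_2,z_2)$ inside $N_2$ and use both left occurrences. Hence $\cN$ displays $(T_\Phi,z_\Phi)$ when $\Phi$ is false.

Conversely, let $\sigma$ be a switching of $\cN$ that gives $(T_\Phi,z_\Phi)$. For $i\in\{1,2\}$, choose a leaf $f_i$ belonging to a copy of $\bot$ in $\Phi_i$. If a variable $u$ uses its occurrence in $N_{\Phi_i}$, then $uf_i|f_{3-i}$. So each variable uses the occurrence whose literal is true.

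We show by induction that, if $\Psi$ is true, then $z_\Psi$ does not use its occurrence in $N_\Psi$. Since $T_\Psi$ is a pendant subtree not containing $z_\Psi$, it is enough to find two leaves of $T_\Psi$ whose lowest common ancestor in $\sigma$ is above this occurrence. For a disjunction, let $f$ belong to a copy of $\bot$ in $\Psi_1$. Take $f$ and $u$ if $\lambda$ is true, and take $f$ and $z_1$ if $\Psi_1$ is true. For a conjunction, take $z_1$ and $z_2$. By induction, these pairs have the required property. But $z_\Phi$ has no other occurrence, and so $\Phi$ is false.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bor16} M. Bordewich and C. Semple, Reticulation-visible networks, Adv. in Appl. Math. 78 (2016) 114--141.

\bibitem{doe19} J. D\"ocker, S. Linz, and C. Semple, Displaying trees across two phylogenetic networks, Theoret. Comput. Sci. 796 (2019) 129--146.

\bibitem{doe21} J. D\"ocker, S. Linz, and C. Semple, Display sets of normal and tree-child networks, Electron. J. Combin. 28(1) (2021) P1.8; arXiv:1901.06725.

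\bibitem{for80} S. Fortune, J. Hopcroft, and J. Wyllie, The directed subgraph homeomorphism problem, Theoret. Comput. Sci. 10 (1980) 111--121.

\bibitem{gun17} A. D. M. Gunawan, B. DasGupta, and L. Zhang, A decomposition theorem and two algorithms for reticulation-visible networks, Inform. and Comput. 252 (2017) 161--175; see also arXiv:1603.08655.

\bibitem{ier10} L. van Iersel, C. Semple, and M. Steel, Locating a tree in a phylogenetic network, Inform. Process. Lett. 110 (2010) 1037--1043.

\bibitem{kan08} I. A. Kanj, L. Nakhleh, C. Than, and G. Xia, Seeing the trees and their branches in the network is hard, Theoret. Comput. Sci. 401 (2008) 153--164.

\bibitem{tov84} C. A. Tovey, A simplified NP-complete satisfiability problem, Discrete Appl. Math. 8 (1984) 85--89.

\bibitem{wel17} M. Weller, Linear-time tree containment in phylogenetic networks, arXiv:1702.06364.

\bibitem{zha23} L. Zhang, N. Abhari, C. Colijn, and Y. Wu, A fast and scalable method for inferring phylogenetic networks from trees by aligning lineage taxon strings, Genome Res. 33 (2023); arXiv:2301.00992.

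\end{thebibliography}

\end{document}
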